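\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\Wp}{\mathfrak{W}_{-1}^{\infty}}
\newcommand{\Wz}{\mathfrak{W}_{0}^{\infty}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\LQ}{\mathfrak{L}_Q}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Ocl}{\Omega^2_{\mathrm{cl}}}
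\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dia}[1]{\begin{tikzpicture}[baseline=.25cm,thick,scale=.7]#1\end{tikzpicture}}

\begin{document}

\title{Derivations of categorified quantum groups and the Witt algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all derivations of the categorified quantum group of a symmetrizable Kac--Moody algebra, for every choice of parameters and over every commutative ring. We obtain actions of the positive Witt algebra in all symmetric types, and of its subalgebra spanned by the $\LL_n$ with $n\geq0$ in all symmetrizable types. In characteristic zero and finite rank, we decide exactly when the positive Witt algebra acts, classify the graded actions that are standard on dots, and show that in finite type these Lie algebras are the full algebras of outer derivations. The Virasoro algebra then has no nonzero action, but in symmetric type the whole Witt algebra acts once the dots are inverted.
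\end{abstract}

\maketitle

\section{Introduction}

Khovanov and Rozansky discovered that the vector fields $\LL_n=-y^{n+1}\partial_y$ with $n\geq0$ act on triply graded link homology~\cite{KR}. These span a Lie algebra $\Wz$, and adding $\LL_{-1}$ gives the positive Witt algebra $\Wp$. The latter acts on $\mathfrak{gl}_N$-foams by work of Qi, Robert, Sussan, and Wagner~\cite{QRSW}, and Gu\'erin and Roz have carried this symmetry to colored Khovanov--Rozansky homology~\cite{GR}. Foams are governed by the categorified quantum groups $\U_Q(\mathfrak g)$ of Khovanov--Lauda and Rouquier~\cite{KL,Rou}, so it is natural to ask which derivations these 2-categories have.

Khovanov and Qi studied derivations of degree two on simply-laced KLR algebras~\cite{KQ}, and Beliakova and Cooper constructed related Steenrod operations~\cite{BC}. Elias and Qi classified the derivations of degree two of $\U(\mathfrak{sl}_2)$~\cite{EQ1}. They later defined $\mathfrak{sl}_2$ actions on this 2-category and on simply-laced KLR algebras~\cite{EQ2}. The most general result known to us is due to Grlj and Lauda~\cite[Theorem 3.1]{GL}. They construct actions of $\Wp$ on $\U_Q(\mathfrak g)$ when $\mathfrak g$ is simply-laced, the ground ring is a field in which $2$ is invertible, and $t_{ij}=-t_{ji}$ for adjacent vertices. They propose enlarging their family by classifying the possible operators $\LL_2$, and extending the action to the whole Witt algebra or the Virasoro algebra.

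In this article we find all derivations of $\U_Q(\mathfrak g)$, in all degrees, for any symmetrizable $\mathfrak g$, any $Q$, and any commutative ground ring (Theorem~\ref{main}). In particular, a family of vector fields acting on the dots extends to the 2-category exactly when it preserves the ideals generated by the polynomials $Q_{ij}(u,v)$. It follows that $\Wp$ acts in every symmetric type, already over $\Z$, and that $\Wz$ acts in every symmetrizable type, for the usual choices of $Q$ (Corollary~\ref{cor:witt}).

For a finite connected Dynkin diagram and a field of characteristic zero, the classification shows that these results are sharp. The algebra $\Wp$ has a nonzero action if and only if the Cartan matrix is symmetric and, after rescaling the dots, each $Q_{ij}$ is a multiple of a power of $u-v$ (Theorem~\ref{thm:iff}). In finite type, the Lie algebra of outer derivations of each block is $\Wp$ in types ADE and $\Wz$ in types BCFG (Theorem~\ref{thm:out}). We also settle the two problems of Grlj and Lauda mentioned above. Every derivation of degree four that acts correctly on dots is the operator $\LL_2$ of exactly one graded action that is standard on dots (Theorem~\ref{thm:class}). The whole Witt algebra and the Virasoro algebra have no nonzero action (Theorem~\ref{thm:vir}). However, whenever $\Wp$ acts, the whole Witt algebra acts on a localization into which $\U_Q(\mathfrak g)$ embeds (Theorem~\ref{thm:loc}).

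Our proofs rely on Brundan's theorem~\cite{Bru} that Rouquier's presentation defines the Khovanov--Lauda 2-category. In that presentation the $\mathfrak{sl}_2$ relations only assert that certain maps are invertible, and invertibility survives a first order deformation. The remaining relations are handled in the polynomial representation, as is done for degree two derivations in~\cite{KQ}. To show that no derivation is missed we use Webster's non-degeneracy theorem~\cite{Web}. The generating functions for bubbles follow~\cite{BSW,BWW}.

\section{Preliminaries}

Unless stated otherwise, $\kk$ is an arbitrary nonzero commutative ring.

\subsection{Witt algebra}\label{sec:witt}
The Witt algebra $\W=\kk[y^{\pm1}]\partial_y$ has basis $\LL_n=-y^{n+1}\partial_y$, $n\in\Z$, with $[\LL_n,\LL_m]=(n-m)\LL_{n+m}$. The subalgebras $\Wp$ and $\Wz$ are spanned by the $\LL_n$ with $n\geq-1$ and $n\geq0$. Over a field of characteristic zero, $\W$ and $\Wp$ are simple, and $\Wp$ is generated by $\LL_{-1}$ and $\LL_2$. We write
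\[
f[u,v]=\frac{f(u)-f(v)}{u-v},\qquad h_n(u,v)=\frac{u^{n+1}-v^{n+1}}{u-v}.
\]
A \emph{cocycle} with values in a module is a sequence $(c_n)$ such that
\begin{equation}\label{eq:cocycle}
\LL_nc_m-\LL_mc_n=(n-m)c_{n+m}.
\end{equation}
The kernel of the associated linear map $\LL_n\mapsto c_n$ is a Lie subalgebra. For the diagonal action on functions of $u$ and $v$, the sequence $h_n=-\LL_n(u-v)/(u-v)$ is a logarithmic derivative, hence a cocycle. So is its specialization $h_n(y,y)=(n+1)y^n$.

\subsection{The 2-category $\U_Q(\mathfrak g)$}
Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix with $d_ia_{ij}=d_ja_{ji}$. The positive integers $d_i$ are taken relatively prime on each component of the Dynkin diagram. Let $X$ be a weight lattice containing linearly independent simple roots $\alpha_i$. We write $\lambda_i$ for the value of the $i$th simple coroot on $\lambda$, so that $(\alpha_j)_i=a_{ij}$. Fix a total order on $I$.

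A \emph{choice of parameters} $Q$ consists of polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)\in\kk[u,v]$ with $Q_{ii}=0$. For $i\neq j$ we require that $Q_{ij}$ is homogeneous of degree $-2d_ia_{ij}$ when $\deg u=2d_i$ and $\deg v=2d_j$, and that the coefficient $t_{ij}$ of $u^{-a_{ij}}$ is a unit. We call $Q$ \emph{geometric} if $A$ is symmetric and $Q_{ij}=t_{ij}(u-v)^{-a_{ij}}$ for all $i\ne j$.

We write $\otimes$ for horizontal composition of 2-morphisms and juxtaposition for vertical composition. For $\bi\in I^n$ put $\E_\bi=\E_{i_1}\cdots\E_{i_n}$. We denote by $x_a$ the dot on its $a$th strand from the left and by $\tau_a$ the crossing of strands $a$ and $a+1$.

\begin{definition}[{\cite{Rou}, in the form of \cite[Definition 1.1]{Bru}}]\label{def:U}
The additive $\kk$-linear 2-category $\U_Q(\mathfrak g)$ has objects $\lambda\in X$, generating 1-morphisms $\E_i\one_\lambda\colon\lambda\to\lambda+\alpha_i$ and $\F_i\one_\lambda\colon\lambda\to\lambda-\alpha_i$, and generating 2-morphisms
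\begin{align*}
x&=\dia{\draw[->] (0,0)--(0,1);\fill (0,.45) circle (2.5pt);}\ \colon\E_i\one_\lambda\to\E_i\one_\lambda,&
\tau_{ij}&=\dia{\draw[->] (0,0)--(.8,1);\draw[->] (.8,0)--(0,1);}\ \colon\E_i\E_j\one_\lambda\to\E_j\E_i\one_\lambda,\\
\eta&=\dia{\draw[->] (0,.8) .. controls (0,0) and (.8,0) .. (.8,.8);}\ \colon\one_\lambda\to\F_i\E_i\one_\lambda,&
\varepsilon&=\dia{\draw[->] (0,.1) .. controls (0,.9) and (.8,.9) .. (.8,.1);}\ \colon\E_i\F_i\one_\lambda\to\one_\lambda,
\end{align*}
of degrees $2d_i$, $-d_ia_{ij}$, $d_i(1+\lambda_i)$ and $d_i(1-\lambda_i)$. There are three groups of relations.
\begin{enumerate}
\item The KLR relations. On $\E_i\E_j\one_\lambda$ and $\E_i\E_j\E_k\one_\lambda$,
\begin{gather*}
\tau_{ij}x_1-x_2\tau_{ij}=x_1\tau_{ij}-\tau_{ij}x_2=\delta_{ij},\qquad \tau_{ji}\tau_{ij}=Q_{ij}(x_1,x_2),\\
\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\,\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.
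\end{gather*}
\item The adjunction relations $(\varepsilon\otimes1)(1\otimes\eta)=1$ and $(1\otimes\varepsilon)(\eta\otimes1)=1$.
\item The inversion relations. Put $\sigma_{ij}=(1\otimes1\otimes\varepsilon)(1\otimes\tau_{ij}\otimes1)(\eta\otimes1\otimes1)\colon\E_j\F_i\one_\lambda\to\F_i\E_j\one_\lambda$. Then $\sigma_{ij}$ is invertible for $i\neq j$. If $\lambda_i\geq0$, the column with entries $\sigma_{ii}$ and $\varepsilon(x^m\otimes1)$, $0\leq m<\lambda_i$, is invertible. If $\lambda_i\leq0$, the row with entries $\sigma_{ii}$ and $(1\otimes x^m)\eta$, $0\leq m<-\lambda_i$, is invertible.
\end{enumerate}
\end{definition}

Our spaces of 2-morphisms are graded and contain maps of all degrees. By the main theorem of~\cite{Bru}, this 2-category is isomorphic to that of~\cite{KL,CL}, which is the one used in~\cite{GL}. In particular there are leftward cups $\eta'\colon\one_\lambda\to\E_i\F_i\one_\lambda$ and caps $\varepsilon'\colon\F_i\E_i\one_\lambda\to\one_\lambda$ forming a second adjunction.

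A \emph{derivation} is a family of $\kk$-linear endomorphisms $D$ of the spaces of 2-morphisms satisfying the Leibniz rule for both compositions. It need not be homogeneous. An \emph{action} of a Lie algebra is a homomorphism to the Lie algebra of derivations. The 2-category is a disjoint union of blocks, one for each coset of the root lattice in $X$, and an action may be chosen independently on each. So we fix a coset $\Gamma$ and let $\U$ denote the corresponding block.

\subsection{Bubbles and symmetric functions}
Let $b_{i,r}\in\End(\one_\lambda)$ be the counterclockwise $i$-bubble, real or fake, of degree $2d_ir$. Put $B_i(u)=u^{\lambda_i}(1+\sum_{r\geq1}b_{i,r}u^{-r})$. The infinite Grassmannian relation gives, for $m\geq0$,
\begin{equation}\label{eq:bubbles}
\varepsilon'(1\otimes x^m)\eta=\Res u^mB_i(u),\qquad \varepsilon(x^m\otimes1)\eta'=\Res u^mB_i(u)^{-1},
\end{equation}
where $\Res$ is the coefficient of $u^{-1}$. Let $\Pi$ be the polynomial ring on the $b_{i,r}$, a tensor product of rings of symmetric functions. The power sums are defined by $B_i'/B_i=\sum_{r\geq0}p_{i,r}u^{-r-1}$, so $p_{i,0}=\lambda_i$. Let $\tr_i$ be the linear map sending $y^r$ to $p_{i,r}$, extended linearly over $\Pi$ and over any other variables. Bubbles are always placed in the region to the right of the upward strands under consideration.

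Set $R_{ii}(u,x)=(1-x/u)^2$ and $R_{ij}(u,x)=t_{ij}u^{-a_{ij}}/Q_{ij}(u,x)$ for $i\neq j$, expanded in powers of $u^{-1}$. Given a family $\phi=(\phi_\lambda)_{\lambda\in\Gamma}$ in $\Pi$, let $(T_j(x)\phi)_\lambda\in\Pi[x]$ be obtained from $\phi_{\lambda+\alpha_j}$ by multiplying each series $1+\sum_r b_{i,r}u^{-r}$ by $R_{ij}(u,x)$. The bubble slide relations (see \cite[\S7]{BE} or \cite[\S2]{BWW}) state that
\begin{equation}\label{eq:slide}
\phi_{\lambda+\alpha_j}\otimes1_{\E_j\one_\lambda}=(T_j(x)\phi)_\lambda .
\end{equation}
The operators $T_j(x)$ are invertible over $\kk[x]$ and commute with one another. Since $R_{ij}(u,0)=1$, the operator $T_j(0)$ only shifts $\lambda$.

We use the non-degeneracy theorem in the following form: \emph{$\Hom(\E_\bi\one_\lambda,\E_\bj\one_\lambda)$ is a free right $\Pi[x_1,\dots,x_n]$-module with basis the products of crossings $\tau_w$, one for each $w\in S_n$ with $w\bi=\bj$, formed using a fixed reduced word.} Spanning is proved in~\cite{KL} by a straightening argument that involves no division. Independence is~\cite[Theorem A]{Web} when the $d_i$ are invertible. This implies the statement for every $\kk$. Indeed, we may assume that $I$ is finite. The theorem over the fraction field of $\Z[\text{coefficients of }Q][t_{ij}^{-1}]$ gives a basis over that ring, and we then change base.

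Put $P_{ij}=Q_{ij}$ for $i<j$ and $P_{ij}=1$ for $i\geq j$. Let $\A_n$ be the skew group algebra of $S_n$, with simple reflections $s_a$, acting on
\[
\bigoplus_{\bi\in I^n}\Pi[x_1,\dots,x_n]\bigl[(x_a-x_b)^{-1}:a<b\bigr]1_\bi .
\]
For each $\lambda$, the polynomial representation of the KLR algebra~\cite[\S3.2]{Rou} gives a $\Pi$-algebra map from $\bigoplus_{\bi,\bj}\Hom(\E_\bi\one_\lambda,\E_\bj\one_\lambda)$ to $\A_n$, with
\begin{equation}\label{eq:poly}
\tau_a1_\bi\longmapsto\begin{cases}(x_a-x_{a+1})^{-1}(1-s_a)1_\bi& i_a=i_{a+1},\\ s_aP_{i_ai_{a+1}}(x_a,x_{a+1})1_\bi& i_a\neq i_{a+1}.\end{cases}
\end{equation}
It is injective, because $\tau_w$ maps to $w$ times a nonzerodivisor plus terms of smaller length. We regard it as an inclusion. Define the intertwiners $\varphi_{ij}=\tau_{ij}$ for $i\neq j$ and $\varphi_{ii}=1-(x_1-x_2)\tau_{ii}$. In all cases $\varphi_{ij}=s_1P_{ij}(x_1,x_2)$.

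\subsection{Forms and vector fields}
Let $\Omega^n$ consist of the families $\omega_{\bi,\lambda}\in\Pi[x_1,\dots,x_n]$, indexed by $\bi\in I^n$ and $\lambda\in\Gamma$, that are alternating in the pairs $(i_a,x_a)$. This means that exchanging two pairs changes the sign, and that setting two pairs equal gives zero. We usually suppress $\lambda$. The formula
\[
(d\omega)_{\bi}=\sum_a(-1)^{a-1}\bigl(T_{i_a}(x_a)-1\bigr)\,\omega_{i_1\dots\widehat{i_a}\dots i_{n+1}}(x_1,\dots,\widehat{x_a},\dots,x_{n+1})
\]
makes $\Omega^\bullet$ a complex. Write $\Ocl$ for the closed elements of $\Omega^2$, and put $Z=H^0(\Omega^\bullet)$. Elements of $Z$ are fixed by the $T_j(0)$, so they do not depend on $\lambda$. Thus $Z$ is the graded subalgebra of $\Pi$ consisting of the elements that slide unchanged through all upward strands.

For a tuple $f=(f_i)_{i\in I}$ in $Z[y]$, let $\partial_f$ be the $\Pi$-linear derivation of $\Pi[x_1,\dots,x_n]1_\bi$ with $\partial_f(x_a)=f_{i_a}(x_a)$.

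\begin{definition}
For $S=\kk$ or $S=Z$, let $\LQ(S)$ be the set of tuples $f$ in $S[y]$ such that, for all $i\neq j$,
\[
f_i(u)\,\partial_uQ_{ij}+f_j(v)\,\partial_vQ_{ij}\ \in\ Q_{ij}\,S[u,v].
\]
We abbreviate $\LQ=\LQ(\kk)$. It is a Lie algebra of tuples of vector fields $f_i(y)\partial_y$.
\end{definition}

For $f\in\LQ(Z)$, the quotient $c^f_{ij}=\partial_f(P_{ij})/P_{ij}$ lies in $Z[x_1,x_2]$. We also define a derivation $\xi_f$ of $\Pi[x_1,\dots,x_n]1_\bi$, which depends on $\lambda$, by
\begin{equation}\label{eq:xi}
\xi_f(x_a)=f_{i_a}(x_a),\qquad \xi_f(B_i)=-B_i\cdot\bigl[f_i(u)B_i'/B_i\bigr]_-,
\end{equation}
where $[\ ]_-$ keeps the negative powers of $u$. Differentiating $\xi_f(B_i)/B_i$ in $u$ gives $\xi_f(p_{i,r})=r\tr_i(y^{r-1}f_i(y))$. We apply $\xi_f$ componentwise to forms and to tuples.

\section{Action of the Witt algebra on $\U_Q(\mathfrak g)$}

\subsection{Defining the derivations}

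\begin{thm}\label{main}
Let $\mathfrak g$, $Q$ and $\kk$ be arbitrary. For each $(f,\omega,\theta)\in\LQ(Z)\times\Ocl\times\Omega^1$ there is a unique derivation $D=D_{f,\omega,\theta}$ of $\U$ with
\begin{gather*}
D(x)=f_i(x),\qquad D(\eta)=(1\otimes\theta_i)\eta,\qquad D(\varepsilon)=-\varepsilon(\theta_i\otimes1),\\
D(\tau_{ij})=\begin{cases}\tau_{ij}\,(c^f_{ij}+\omega_{ij})& i\neq j,\\[2pt] -f_i[x_1,x_2]\,\tau_{ii}+\varphi_{ii}\,\dfrac{\omega_{ii}}{x_1-x_2}& i=j,\end{cases}
\end{gather*}
where $i$ labels the strand and $\theta_{i,\lambda}$ is viewed in $\End(\E_i\one_\lambda)$. Every derivation of $\U$ comes from exactly one such triple, and
\begin{equation}\label{eq:bracket}
[D_{f,\omega,\theta},D_{\tilde f,\tilde\omega,\tilde\theta}]=D_{\xi_f\tilde f-\xi_{\tilde f}f,\ \xi_f\tilde\omega-\xi_{\tilde f}\omega,\ \xi_f\tilde\theta-\xi_{\tilde f}\theta}.
\end{equation}
In particular, $f\mapsto D_{f,0,0}$ is a faithful action of $\LQ$.
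\end{thm}

\begin{corollary}\label{cor:witt}
\begin{enumerate}
\item If $Q$ is geometric, then $\Wp$ acts faithfully on $\U$, over any $\kk$, by
\[
\LL_n(x)=-x^{n+1},\qquad\LL_n(\eta)=0,\qquad \LL_n(\varepsilon)=0,\qquad
\LL_n(\tau_{ij})=\begin{cases}a_{ij}\,h_n(x_1,x_2)\,\tau_{ij}& i<j,\\ h_n(x_1,x_2)\,\tau_{ii}& i=j,\\ 0& i>j.\end{cases}
\]
\item Let $A$ be any symmetrizable matrix such that the $d_i$ have a common multiple $N\in\kk^\times$. For $i<j$ put $g=\gcd(d_i,d_j)$ and $Q_{ij}=t_{ij}(u^{d_j/g}-v^{d_i/g})^{-a_{ij}g/d_j}$. Then $\Wz$ acts faithfully on $\U$, with $\LL_n(x)=-\frac{d_i}{N}x^{1+nN/d_i}$ on strands labelled $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) take $f_i=-y^{n+1}$ for all $i$. Then $\partial_f(x_1-x_2)=-h_n\cdot(x_1-x_2)$, so $f\in\LQ$ and $c_{ij}^f=a_{ij}h_n$ for $i<j$. In (2) the vector field on the $i$th line is $-z^{n+1}\partial_z$ in the coordinate $z=y^{N/d_i}$, so the Witt relations hold. Put $U=u^{d_j/g}$, $V=v^{d_i/g}$ and $k=Ng/(d_id_j)\in\Z$. The field sends $U-V$ to $-\frac1k(U^{1+nk}-V^{1+nk})$, a multiple of $U-V$. Hence it lies in $\LQ$.
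\end{proof}

The values on the remaining diagrams are as follows.

\begin{lemma}\label{lem:bubbles}
The derivation $D=D_{f,\omega,\theta}$ restricts to $\xi_f$ on $\Pi[x_1,\dots,x_n]\subset\End(\E_\bi\one_\lambda)$. Moreover
\[
D(\varepsilon')=\varepsilon'(1\otimes\theta'_i),\qquad D(\eta')=-(\theta'_i\otimes1)\eta',\qquad\text{where }\theta'_i=f_i'(x)+\tr_if_i[x,y]-\theta_i .
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{main}}
We first construct the derivations and then show that there are no others. After that we prove Lemma~\ref{lem:bubbles} and compute the bracket.

\begin{lemma}\label{lem:exist}
The formulas of Theorem~\ref{main} define a unique derivation.
\end{lemma}

\begin{proof}
A derivation is determined by its values on $x,\tau,\eta,\varepsilon$, since $D(\Phi^{-1})=-\Phi^{-1}D(\Phi)\Phi^{-1}$. Giving a derivation amounts to giving a 2-functor $\mathrm{Id}+\hbar D$ from $\U$ to its base change to $\kk[\hbar]/(\hbar^2)$. So we must check that the deformed generators satisfy the relations of Definition~\ref{def:U}.

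The deformed cup and cap are $(1\otimes g)\eta$ and $\varepsilon(g^{-1}\otimes1)$ with $g=1+\hbar\theta_i$, so they satisfy the adjunction relations. The deformed matrices in the inversion relations are invertible modulo the nilpotent element $\hbar$, so they are invertible.

For the KLR relations, fix $\lambda$ and $n\leq3$. We define a $\Pi$-linear derivation $\delta$ of $\A_n$. On rational functions it is $\partial_f$, and
\[
\delta(s_a1_\bi)=s_a\cdot T_{i_{a+2}}(x_{a+2})\cdots T_{i_n}(x_n)\,\omega_{i_ai_{a+1}}(x_a,x_{a+1})\,1_\bi .
\]
The relations between $s_a$ and functions are preserved because $\partial_f$ commutes with $S_n$. The relation $s_a^2=1$ is preserved because $\omega$ is antisymmetric. For the braid relation, abbreviate $\omega^{ab}=\omega_{i_ai_b}(x_a,x_b)$ and $T^a=T_{i_a}(x_a)$. Moving all polynomials to the right gives
\begin{equation}\label{eq:braid}
\begin{split}
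\delta(s_1s_2s_11_\bi)&=s_1s_2s_1\,(T^3\omega^{12}+\omega^{13}+T^1\omega^{23})1_\bi,\\
\delta(s_2s_1s_21_\bi)&=s_2s_1s_2\,(\omega^{23}+T^2\omega^{13}+\omega^{12})1_\bi .
\end{split}
\end{equation}
The two expressions in parentheses differ by $(d\omega)_\bi=0$. So $\delta$ is well defined.

Apply $\delta$ to~\eqref{eq:poly}. By~\eqref{eq:slide}, and because the coefficients of $f$ lie in $Z$, the elements $\delta(x_a)$ and $\delta(\tau_a)$ are the prescribed values $D(x)$ and $D(\tau)$ with identity strands added on both sides. Since $1+\hbar\delta$ is an algebra homomorphism, the deformed dots and crossings satisfy the KLR relations.
\end{proof}

\begin{lemma}\label{lem:all}
Every derivation $D$ of $\U$ equals $D_{f,\omega,\theta}$ for exactly one triple.
\end{lemma}

\begin{proof}
By non-degeneracy, $D(x)=f_{i,\lambda}(x)$ on $\E_i\one_\lambda$ for some $f_{i,\lambda}\in\Pi[y]$. Apply $D$ to the relation $\varphi_{ij}x_1=x_2\varphi_{ij}$. Using~\eqref{eq:slide}, we get
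\[
D(\varphi_{ij})x_1-x_2D(\varphi_{ij})=-s_1P_{ij}\cdot\bigl(T_j(x_2)-1\bigr)f_i(x_1).
\]
Write $D(\varphi_{ij})=a+s_1b$ in $\A_2$, with $a$ and $b$ rational functions. The left side is then $a(x_1-x_2)$, which has no $s_1$ component. Hence $(T_j(x_2)-1)f_i(x_1)=0$ for all $i$ and $j$. That is, $f_i\in Z[y]$.

For $i\neq j$, non-degeneracy gives $D(\tau_{ij})=\tau_{ij}c_{ij}$ with $c_{ij}\in\Pi[x_1,x_2]$. Applying $D$ to the quadratic relation yields
\[
\partial_fQ_{ij}=Q_{ij}\cdot\bigl(c_{ij}(x_1,x_2)+c_{ji}(x_2,x_1)\bigr).
\]
The leading coefficient of $Q_{ij}$ in $x_1$ is a unit of $\kk$, so the quotient $\partial_fQ_{ij}/Q_{ij}$ has coefficients in $Z$. Thus $f\in\LQ(Z)$. After subtracting $D_{f,0,0}$, we may assume that $D$ kills all dots.

Now write $D(\tau_{ij})=\tau_{ij}\omega_{ij}$ for $i\neq j$, and $D(\tau_{ii})=a+b\tau_{ii}$ with $a,b\in\Pi[x_1,x_2]$. The dot slide relation gives $D(\tau_{ii})x_1=x_2D(\tau_{ii})$, that is, $b=-a(x_1-x_2)$. So $D(\tau_{ii})=a\varphi_{ii}$. This equals $\varphi_{ii}\omega_{ii}/(x_1-x_2)$ for a polynomial $\omega_{ii}$ divisible by $x_1-x_2$. We now have $D(\varphi_{ij})=\varphi_{ij}\omega_{ij}$ for all $i$ and $j$.

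The product $\varphi_{ji}\varphi_{ij}$ is a nonzerodivisor in $\kk[x_1,x_2]$, and $D$ kills it. Hence $\omega_{ij}(x_1,x_2)+\omega_{ji}(x_2,x_1)=0$, and $\omega\in\Omega^2$. On three strands the intertwiners satisfy the braid relation, both sides being $s_1s_2s_1\prod_{a<b}P_{i_ai_b}(x_a,x_b)$. Applying $D$ and computing as in~\eqref{eq:braid} gives $d\omega=0$.

Finally, by adjunction $D(\eta)=(1\otimes\theta_i)\eta$ for a unique $\theta\in\Omega^1$. The derivation $D-D_{0,\omega,\theta}$ kills $x$, $\tau$ and $\eta$. By the adjunction relations it also kills $\varepsilon$, so it is zero. The triple was read off from the values of $D$, so it is unique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bubbles}]
By the second adjunction, $D(\varepsilon')$ and $D(\eta')$ have the stated form for some $\theta'\in\Omega^1$. Fix $i$ and $\lambda$, drop them from the notation, and put $g=\theta+\theta'\in\Pi[x]$. Applying $D$ to the first formula of~\eqref{eq:bubbles} gives
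\[
\Res u^mD(B)=\Res\,(mu^{m-1}f+u^mg)B=\Res u^m\bigl(gB-(fB)'\bigr)\qquad(m\geq0).
\]
Consider the derivation $\nabla=D+f(u)\partial_u$ of $\Pi((u^{-1}))$. The last equation says that $\nabla B=(g-f')B+q$ for some $q\in\Pi[u]$. The same argument applies to the clockwise bubbles, once the bubbles appearing in their interior have been slid outside. It gives $\nabla(B^{-1})=(\bar g-f')B^{-1}+\bar q$ with $\bar g,\bar q\in\Pi[u]$. Since $\nabla(BB^{-1})=0$,
\[
\bar q\,B^2+(g+\bar g-2f')B+q=0 .
\]
Choose $r$ such that $b_{i,r}$ does not occur in the three coefficients of this equation. Substitute $b_{i,r}+t$ for $b_{i,r}$, which replaces $B$ by $B+tu^{\lambda_i-r}$. Comparing the coefficients of $t^2$, $t$ and $1$ in turn shows that all three coefficients vanish. In particular $q=0$, and
\[
D(B)/B+fB'/B=g-f' .
\]
The series $D(B)/B$ involves only negative powers of $u$. So the negative part of this equation is~\eqref{eq:xi}, and its polynomial part is $g-f'=\tr f[u,y]$.
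\end{proof}

It remains to prove~\eqref{eq:bracket}. The triple of a derivation $D$ is determined by $D(x)=f_i(x)$, by $D(\eta)=(1\otimes\theta_i)\eta$, and by $D(\varphi_{ij})=\varphi_{ij}\omega_{ij}$ for $i\geq j$. If $\tilde D$ is a second derivation, Lemma~\ref{lem:bubbles} gives
\[
D\tilde D(x)=\xi_f\tilde f_i,\qquad D\tilde D(\eta)=\bigl(1\otimes(\xi_f\tilde\theta_i+\theta_i\tilde\theta_i)\bigr)\eta,\qquad D\tilde D(\varphi_{ij})=\varphi_{ij}(\xi_f\tilde\omega_{ij}+\omega_{ij}\tilde\omega_{ij}).
\]
The products cancel in the commutator. This completes the proof of Theorem~\ref{main}.\qed

\medskip
We record two consequences. Applying $D_{f,0,0}$ to~\eqref{eq:slide} shows that $\xi_f$ commutes with the operators $T_j(x)$, and hence with $d$. By~\eqref{eq:bracket}, the derivations that kill the dots form an abelian ideal, and
\begin{equation}\label{eq:semidirect}
\Der(\U)\cong\LQ(Z)\ltimes(\Ocl\oplus\Omega^1).
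\end{equation}

\subsection{Specialization to simply-laced type}
Let $\mathfrak g$ be simply-laced. The constant tuple $f_i=-1$ lies in $\LQ$ exactly when $t_{ij}=-t_{ji}$ for all adjacent $i,j$, so this hypothesis of~\cite{GL} is necessary for their action on dots. Comparing values on $x,\tau,\eta$ shows that for $n\geq0$ their operator $\LL_n$ is $D_{f,\omega,\theta}$, where $f_i=-y^{n+1}$ and
\begin{gather*}
\omega_{ii}=2\mu_n(x_2^n-x_1^n),\qquad \omega_{ij}=-a_{ij}\bigl(2\mu_n(x_1^n-x_2^n)+\tfrac12h_n(x_1,x_2)\bigr)\quad(i<j),\\
\theta_i=\mu_n(\lambda_ix^n-p_{i,n})-\tfrac{n+1}2x^n-\tfrac12\tr_ih_n(x,y).
\end{gather*}
Here $(\mu_n)$ is their Witt sequence. The relation $[\LL_{-1},\LL_2]=-3\LL_1$ forces $2\mu_2=3\mu_1$, so the identity defining a Witt sequence should be understood to include the index $-1$. In characteristic zero this gives $\mu_n=(n+1)\mu_0$, a one-parameter family.

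\section{Outer derivations}\label{sec:out}

In this section and the next, the Dynkin diagram is finite and connected.

\subsection{The Lie algebra $\LQ$}
For units $\kappa_i$, replacing $x$ by $\kappa_ix$ and $\tau_{ii}$ by $\kappa_i^{-1}\tau_{ii}$ identifies $\U$ with the 2-category for the parameters $Q_{ij}(u/\kappa_i,v/\kappa_j)$. We call this a \emph{rescaling}.

\begin{proposition}\label{prop:LQ}
Let $\kk$ be a field of characteristic zero. If $Q$ is geometric up to rescaling, then $\LQ\cong\Wp$. Otherwise $\LQ$ is isomorphic to $\Wz$ or to $\kk$, and it is nonnegatively graded with a one-dimensional part of degree zero. In types BCFG we have $\LQ\cong\Wz$ for every $Q$. In types ADE every $Q$ is geometric up to rescaling.
\end{proposition}

\begin{proof}
The algebra $\LQ$ is graded because the $Q_{ij}$ are homogeneous. A tuple of degree $2N$ has the form $f_i=d_i\kappa_iy^{1+N/d_i}$, where $\kappa_i=0$ unless $d_i\mid N$ and $N\geq-d_i$. Let $i,j$ be adjacent and $g=\gcd(d_i,d_j)$. Over $\bar\kk$, the polynomial $Q_{ij}/t_{ij}$ is a product of irreducible factors $u^{d_j/g}-cv^{d_i/g}$ with $c\neq0$. In characteristic zero, a vector field preserves the ideal $(Q_{ij})$ if and only if it preserves the ideal of each irreducible factor. Applying $\partial_f$ to a factor, we find that $f\in\LQ$ if and only if, for all adjacent $i,j$,
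\begin{equation}\label{eq:kappa}
\kappa_iu^{N/d_i}=\kappa_jv^{N/d_j}\quad\text{whenever }u,v\in\bar\kk^\times\text{ and }Q_{ij}(u,v)=0 .
\end{equation}
By connectedness, a nonzero solution has all $\kappa_i\neq0$ and is unique up to a scalar.

Consider all integers $N$ divisible by every $d_i$ for which~\eqref{eq:kappa} has a solution in $(\kk^\times)^I$. Solutions can be multiplied and inverted, so these integers form a group $N_0\Z$ with $N_0\geq0$. If $N_0=0$, then $\LQ\cong\kk$. Otherwise take a solution $\kappa$ for $N_0$, and use the coordinate $z=\kappa_iy^{N_0/d_i}$ on the $i$th line. The solutions of degree $2nN_0$ are the multiples of $-z^{n+1}\partial_z$. This field is polynomial on every line if and only if $n\geq0$, or $n=-1$ and $d_i=N_0$ for all $i$. In the last case all $d_i$ equal $1$, and~\eqref{eq:kappa} says that $Q_{ij}$ is a multiple of $(\kappa_iu-\kappa_jv)^{-a_{ij}}$. Conversely, such $Q$ have $N_0=1$.

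In finite type each $Q_{ij}$ with $i,j$ adjacent has a single irreducible factor. So when $d_i$ and $d_j$ divide $N$, condition~\eqref{eq:kappa} just prescribes the ratio $\kappa_i/\kappa_j\in\kk^\times$. The diagram is a tree, so $N_0$ is the least common multiple of the $d_i$.
\end{proof}

\subsection{Inner and outer derivations}
Choose an endomorphism $\beta_G$ of each generating 1-morphism $G$. Extend this choice by $\beta_{\one_\lambda}=0$ and $\beta_{GH}=\beta_G\otimes1+1\otimes\beta_H$. Then sending $a\colon G\to H$ to $\beta_Ha-a\beta_G$ defines a derivation, which we call \emph{inner}. The components of $\beta$ on the $\E_i$ form an element $\beta^+\in\Omega^1$. The inner derivation kills the dots, and by~\eqref{eq:slide} it sends $\varphi_{ij}$ to $\varphi_{ij}(d\beta^+)_{ij}$. By adjunction, the components on the $\F_i$ can be chosen to give any value on $\eta$. Thus the inner derivations are the $D_{0,\omega,\theta}$ with $\omega$ exact, and they form an ideal. The quotient is
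\begin{equation}\label{eq:out}
\Out(\U)\cong\LQ(Z)\ltimes H^2(\Omega^\bullet).
\end{equation}

To compute the cohomology, put $M=\bigoplus_{j\in I}y_j\kk[y_j]$ with $\deg y_j=2d_j$. Let $V\subset\Pi$ be spanned by the $p_{i,r}$ with $r\geq1$, and define $\gamma\colon V\to M$ by $\gamma(v)=\sum_j(T_j(y_j)-1)v$. The $j$th component of $\gamma(p_{i,r})$ is $2y_i^r$ for $j=i$. For $j\neq i$ it is $-\sum\zeta^r$, summed over the roots $u=\zeta$ of $Q_{ij}(u,y_j)$.

\begin{lemma}\label{lem:poincare}
\begin{enumerate}
\item If $\kk$ is a field of characteristic zero, then $H^n(\Omega^\bullet)\cong S(\ker\gamma)\otimes\Lambda^n(\operatorname{coker}\gamma)$, compatibly with degrees.
\item If $\kk$ is arbitrary, $Q$ is geometric and $\det A\in\kk^\times$, then $Z=\kk$ and $H^n(\Omega^\bullet)=0$ for $n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bigoplus_j\kk[y_j]=\kk^I\oplus M$, we may identify $\Omega^\bullet$ with the functions from $\Gamma\cong\Z^I$ to $\Pi\otimes\Lambda^\bullet(\kk^I)\otimes\Lambda^\bullet M$. The splitting $T_j(x)-1=(T_j(0)-1)+(T_j(x)-T_j(0))$ makes this a double complex. For the first differential, each row is the cochain complex of the cubical decomposition of $\mathbb R^I$ with coefficients in $\Pi\otimes\Lambda^bM$. Its cohomology consists of the constant functions in degree zero. Hence $\Omega^\bullet$ is quasi-isomorphic to the subcomplex $\Pi\otimes\Lambda^\bullet M$.

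(1) Here $\Pi=S(V)$. Filter $\Pi\otimes\Lambda^\bullet M$ by the subcomplexes $\bigoplus_{a+b\leq k}S^a(V)\otimes\Lambda^bM$. Since $T_j$ acts on $V$ by translation, the associated graded complex is the Koszul complex of $\gamma$. Let $C$ be a graded complement to the image of $\gamma$. Then $S(\ker\gamma)\otimes\Lambda^\bullet C$ is a subcomplex with zero differential. In characteristic zero its inclusion is a quasi-isomorphism on associated graded complexes. The filtration is exhaustive and bounded below, so the inclusion is itself a quasi-isomorphism.

(2) Here $R_{ij}=(1-x/u)^{a_{ij}}$. Map $\Pi$ to the ring of symmetric functions in alphabets $Y_j$, $j\in I$, by
\[
1+\sum_rb_{i,r}u^{-r}\longmapsto\prod_j\prod_{y\in Y_j}(1-y/u)^{a_{ij}}.
\]
Modulo decomposable elements, $b_{i,r}$ maps to $(-1)^r\sum_ja_{ij}e_r(Y_j)$, so the map is an isomorphism. It turns $T_j(x)$ into the operation of adding $x$ to $Y_j$. Products of monomial symmetric functions give a basis $m_\nu$, indexed by the finite multisets $\nu$ of monomials in $M$. We have $d(m_\nu\otimes w)=\sum_\mu m_{\nu-\mu}\otimes\mu\wedge w$, summed over the distinct elements $\mu$ of $\nu$. So the complex is the tensor product, over the monomials $\mu$, of the two-term complexes $m_{k\mu}\mapsto m_{(k-1)\mu}\otimes\mu$. Each factor is the direct sum of $\kk$ and a contractible complex.
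\end{proof}

\begin{thm}\label{thm:out}
Let $\mathfrak g$ be of finite type and let $\kk$ be a field of characteristic zero. For every $Q$,
\[
\Out(\U)\cong\begin{cases}\Wp&\text{in types ADE},\\ \Wz&\text{in types BCFG}.\end{cases}
\]
Moreover, $\Out(\U)\cong\Wp$ over any ring $\kk$ if $\mathfrak g$ is simply-laced, $Q$ is geometric and $\det A\in\kk^\times$.
\end{thm}

\begin{proof}
Fix $N>0$ and let $I_N=\{i:d_i\mid N\}$. In degree $2N$, the spaces $V$ and $M$ have bases $p_{i,N/d_i}$ and $y_i^{N/d_i}$ for $i\in I_N$. As in the proof of Proposition~\ref{prop:LQ}, there are nonzero $\kappa_i$ satisfying~\eqref{eq:kappa} on every edge inside $I_N$. Then
\[
\gamma(\kappa_ip_{i,N/d_i})=\sum_{j\in I_N}a_{ij}\,\kappa_jy_j^{N/d_j}.
\]
Principal submatrices of a Cartan matrix of finite type are invertible, so $\gamma$ is bijective. By Lemma~\ref{lem:poincare}(1) and~\eqref{eq:out}, we get $\Out(\U)\cong\LQ$, and Proposition~\ref{prop:LQ} applies.

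For the last claim use Lemma~\ref{lem:poincare}(2). In that case $\LQ=\Wp$, because $u-v$ divides $f_i(u)-f_j(v)$ only if $f_i=f_j$.
\end{proof}

\section{Classification of Witt actions}\label{sec:class}

In this section $\kk$ is a field of characteristic zero. We put $\G=\LQ(Z)=Z\otimes\LQ$. This is a graded Lie algebra, and since $\xi_{zf}=z\xi_f$ its bracket is
\begin{equation}\label{eq:algebroid}
[zL,z'L']=zz'[L,L']+zL(z')L'-z'L'(z)L\qquad(z,z'\in Z,\ L,L'\in\LQ).
\end{equation}

\subsection{When an action exists}

\begin{lemma}\label{lem:perfect}
If a perfect Lie algebra acts on $\U$ and its image in $\G$ lies in $\G_{\geq0}$, then the action is zero.
\end{lemma}

\begin{proof}
We first check that $\G_0$ is solvable. By Proposition~\ref{prop:LQ} it is one-dimensional unless $Q$ is geometric up to rescaling. For geometric $Q$ we have $\G_0=\kk\LL_0\oplus Z_2\LL_{-1}$, where $Z_2$ is the part of degree two. The element $\LL_0$ is central in $\G_0$. Writing $\ell$ for the map $\LL_{-1}\colon Z_2\to\kk$, we have $[z\LL_{-1},z'\LL_{-1}]=(\ell(z')z-\ell(z)z')\LL_{-1}$. So $[\G_0,\G_0]$ lies in the abelian subalgebra $(\ker\ell)\LL_{-1}$.

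A perfect subalgebra of $\G_{\geq0}$ therefore lies in $\G_{>0}$. Being equal to its derived algebra, it lies in $\G_{\geq k}$ for every $k$, so it is zero. The action then takes values in the abelian ideal of~\eqref{eq:semidirect}, so it is zero too.
\end{proof}

\begin{thm}\label{thm:iff}
The Lie algebra $\Wp$ has a nonzero action on $\U$ if and only if $Q$ is geometric up to rescaling. The same holds for $\mathfrak{sl}_2$. In particular, neither has a nonzero action if $A$ is not symmetric.
\end{thm}

\begin{proof}
If $Q$ is geometric, use Corollary~\ref{cor:witt} and the copy of $\mathfrak{sl}_2$ spanned by $\LL_{-1},\LL_0,\LL_1$. If no rescaling of $Q$ is geometric, then $\G=\G_{\geq0}$ by Proposition~\ref{prop:LQ}. Both Lie algebras are perfect, so Lemma~\ref{lem:perfect} applies.
\end{proof}

\begin{remark}
The hypothesis on the characteristic cannot be dropped. In type $B_2$ with $Q_{12}=u^2-v$ and characteristic $2$, every pair $(f_1,0)$ lies in $\LQ$. So $\Wp$ acts faithfully there by Theorem~\ref{main}.
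\end{remark}

\subsection{The space of actions}
Let $Q$ be geometric. An action $\rho$ of $\Wp$ is \emph{graded} if $\rho(\LL_n)$ has degree $2n$. A graded action is \emph{standard} if $\rho(\LL_n)(x)=-x^{n+1}$ for all dots.

\begin{thm}\label{thm:class}
\begin{enumerate}
\item The map $\rho\mapsto\rho(\LL_2)$ is a bijection from standard actions to derivations of degree four that send each dot $x$ to $-x^3$. Thus standard actions are parametrized by the elements of degree four in $\Ocl\oplus\Omega^1$.
\item Every derivation of degree two that sends each dot $x$ to $-x^2$ is $\rho(\LL_1)$ for some standard action $\rho$.
\item If $\det A\neq0$, every nonzero graded action is a standard action composed with an automorphism $\LL_n\mapsto c^n\LL_n$ of $\Wp$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem~\ref{main}, a standard action is the same as a cocycle $(\omega_n,\theta_n)$ with values in $\Ocl\oplus\Omega^1$ whose $n$th term has degree $2n$. Call such cocycles homogeneous. Fix $\lambda$ and $k$, and let $\mathsf P=\Pi[x_1,\dots,x_k]$. We claim that $c\mapsto c_2$ is a bijection from homogeneous cocycles with values in $\mathsf P$ to the part $\mathsf P_4$ of degree four.

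The map is injective, since $c_{-1}=0$ for degree reasons and $\LL_{-1},\LL_2$ generate $\Wp$. For surjectivity, let $\alpha$ and $\beta$ range over the maps $\kk[y]\to\mathsf P$ given by the evaluations $y\mapsto x_a$ and by the $\tr_j$. These commute with $\Wp$, because $\LL_np_{j,r}=-rp_{j,r+n}$. By Section~\ref{sec:witt}, the sequences
\[
(n+1)\,\alpha(y^n)\qquad\text{and}\qquad\sum_{r=0}^n\alpha(y^r)\beta(y^{n-r})
\]
are homogeneous cocycles. Their values at $n=2$ are $3\alpha(y^2)$ and $\alpha(y^2)\beta(1)+\alpha(y)\beta(y)+\alpha(1)\beta(y^2)$, where $\alpha(1)$ and $\beta(1)$ are scalars. The elements $\alpha(y^2)$ and $\alpha(y)\beta(y)$ span $\mathsf P_4$, so the claim follows.

Apply the claim to each component of a pair $(\omega_2,\theta_2)$ of degree four. We obtain a unique homogeneous cocycle $(\omega_n,\theta_n)$ with values in families of polynomials. The symmetrization of $\omega_n$ is a homogeneous cocycle vanishing at $n=2$, so it is zero, and $\omega_n\in\Omega^2$. Since $d$ commutes with $\Wp$, the same argument gives $d\omega_n=0$.

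(2) Let the derivation correspond to the pair $(\omega_1,\theta_1)$ of degree two. By~\eqref{eq:cocycle}, a homogeneous cocycle satisfies $\LL_{-1}c_2=-3c_1$. So by (1) it suffices to show that $(\omega_1,\theta_1)$ is the image under $\LL_{-1}$ of an element of degree four in $\Ocl\oplus\Omega^1$. We have $\LL_{-1}x^2=-2x$ and $\LL_{-1}p_{j,2}=-2p_{j,1}$, so $\LL_{-1}$ maps the degree four part of $\Omega^1$ onto the degree two part. By Lemma~\ref{lem:poincare}(1), $H^2(\Omega^\bullet)$ vanishes below degree four. Hence $\omega_1=d\beta$ with $\beta\in\Omega^1$ of degree two. As $d$ commutes with $\LL_{-1}$, we are done.

(3) By Lemma~\ref{lem:poincare}(2), $\G=\Wp$. A nonzero graded action induces a graded endomorphism $\LL_n\mapsto k_n\LL_n$ of $\Wp$. This is nonzero by Lemma~\ref{lem:perfect}, and hence injective. The brackets with $\LL_{-1}$ give $k_{-1}k_n=k_{n-1}$ for $n\geq0$. So $k_n=c^n$ with $c=k_{-1}^{-1}$.
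\end{proof}

For $\mathfrak g=\mathfrak{sl}_2$, part (2) shows that all the derivations in~\cite{EQ1} sending $x$ to $x^2$ occur as $-\LL_1$ in a Witt action. It is noted in~\cite{GL} that the family constructed there reaches only some of the derivations in~\cite{EQ1}.

\section{The whole Witt algebra and the Virasoro algebra}

\begin{thm}\label{thm:vir}
Suppose that $\kk$ is a field of characteristic zero and that the Dynkin diagram is finite and connected. For every $Q$, every action of the Virasoro algebra on $\U$ is zero. The same is true of $\W$.
\end{thm}

\begin{proof}
It suffices to treat the Virasoro algebra, which is perfect and has $\W$ as a quotient. By Lemma~\ref{lem:perfect}, we need only show that its image in $\G$ lies in $\G_{\geq0}$. By Proposition~\ref{prop:LQ} we may assume that $Q$ is geometric.

Fix $\lambda\in\Gamma$, and define an algebra map $\pi\colon\Pi\to\kk[y]$ by $\pi(p_{i,r})=\lambda_iy^r$. This formula also holds for $r=0$, so $\pi$ commutes with $\Wp$. By~\eqref{eq:algebroid}, the map $\Theta(zL)=\pi(z)L$ is a graded homomorphism of Lie algebras $\G\to\kk[y]\partial_y$. It is injective on $\G_{<0}=\kk\LL_{-1}$, so $\ker\Theta\subset\G_{\geq0}$. It remains to see that every homomorphism from the Virasoro algebra to $\kk[y]\partial_y$ is zero.

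A nonzero homomorphism has central kernel. So the images $g_n\partial_y$ of the $\LL_n$, $n\in\Z$, are linearly independent, and $g_0g_n'-g_0'g_n=-ng_n$. If $\deg g_0\geq2$, comparing leading terms forces $\deg g_n=\deg g_0$ for all $n$, which contradicts independence. If $g_0=ay+b$, it gives $a(\deg g_n-1)=-n$ for all $n\in\Z$. This is impossible, because $\deg g_n\geq0$.
\end{proof}

The obstruction disappears when the dots are inverted. Let $\U[x^{-1}]$ be the 2-category obtained by adding to Definition~\ref{def:U} the relation that every dot is invertible.

\begin{thm}\label{thm:loc}
Let $\kk$ and $I$ be arbitrary and let $Q$ be geometric. The formulas of Corollary~\ref{cor:witt}(1), taken for all $n\in\Z$, define an action of $\W$ on $\U[x^{-1}]$. The canonical 2-functor $\U\to\U[x^{-1}]$ is $\Wp$-equivariant and injective on spaces of 2-morphisms.
\end{thm}

\begin{proof}
The $h_n$ are Laurent polynomials, so the formulas make sense. On $k$ upward strands, the element $e=x_1\cdots x_k$ is central in the KLR algebra. The localization of the KLR algebra at $e$ embeds in $\A_k[e^{-1}]$, and it maps to $\U[x^{-1}]$. The proof of Lemma~\ref{lem:exist} now applies with $\A_k[e^{-1}]$ in place of $\A_k$. The new relation is one more invertibility condition, so it is preserved. The Witt relations clearly hold on $x$, $\eta$ and $\varepsilon$, and they hold on $\tau$ because $(h_n)$ is a cocycle. Equivariance is clear on generators.

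For injectivity, let $\widehat\U$ be obtained from $\U$ by replacing each space $H$ of 2-morphisms by the space of Laurent series $H((z^{-1}))$. Send $x$ to $x+z$, and fix $\tau$, $\eta$ and $\varepsilon$. As $Q$ is geometric, the KLR relations are unchanged by this substitution. The matrices in the inversion relations are multiplied by unitriangular matrices over $\kk[z]$. So we obtain a 2-functor $\Sigma\colon\U\to\widehat\U$. Its values are polynomial in $z$, and setting $z=0$ recovers the identity, so $\Sigma$ is injective on 2-morphisms. The element $x+z$ has the inverse $\sum_{r\geq0}(-x)^rz^{-r-1}$. Therefore $\Sigma$ factors through $\U[x^{-1}]$, and the claim follows.
\end{proof}

\subsection*{Further directions}
Three questions are not settled here. Theorem~\ref{main} holds in every characteristic, but in positive characteristic we have computed $Z$, $\LQ$ and $H^2(\Omega^\bullet)$ only in the case covered by the last part of Theorem~\ref{thm:out}. When $\det A=0$, we do not know whether there are graded actions of $\Wp$ whose values on dots involve nonconstant elements of $Z$. Finally, our proof that $\U$ embeds in $\U[x^{-1}]$ uses the translation invariance of $Q$. The unfurling functors of~\cite{Web} may give the same embedding for the parameters of Corollary~\ref{cor:witt}(2).

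\end{document}
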